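\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title[Generic cusps and classification of wave breaking]{Generic self-similar cusps and classification of wave breaking in a class of nonlocal transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first singularity of smooth solutions of
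$w_t-w_{txx}+(w+g'(w))w_x=bw_xw_{xx}+ww_{xxx}$ on the line, where $g$ is any smooth function. For $1<b<5$, Kim, Kwon, and Shim obtained $C^{(5-b)/(b+3)}$ cusps from steep data close to a self-similar profile. We prove that this is the generic form of wave breaking, for data of any size and shape. The data that form exactly one asymptotically self-similar cusp with this exponent are an open set, and they are dense among all data for which the wave breaks. For several classes of $g$, which contain the standard models, they are dense among all data that blow up. We also classify the breaking waves for every real $b$ and every $g$. They exist if and only if $1<b<5$. The sharp H\"older exponent at a breaking point is either $(2k(3-b)+b-1)/(4k+b-1)>0$ for an integer $k\geq1$, with an explicit self-similar profile, or $(3-b)/2\geq0$. Each of these exponents occurs.
\end{abstract}

\maketitle
\tableofcontents

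\section{Introduction}\label{sec:intro}

A wave breaks when its slope becomes infinite in finite time while its height stays bounded. For nonlocal shallow water models there are many sufficient conditions for breaking \cite{CE,EY,LY,Br}, and a more recent line of work describes the shape of the singularity. Kim, Kwon, and Shim \cite{KKS} did this for a class of equations depending on a number $b$ and a function $g$. For $1<b<5$ they found a relatively open set of data that form a cusp with sharp H\"older exponent $(5-b)/(b+3)$. These data are very steep and, after rescaling, close to a fixed self-similar profile.

Here we describe every breaking wave in this class, without assumptions on the size or shape of the data. We list all the singularities that can form, and we show that an arbitrarily small smooth perturbation of the data turns any of them into a single stable cusp with exponent $(5-b)/(b+3)$.

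\subsection{The nonlocal equations and their self-similar profiles}

Let $b\in\R$ and $g\in C^\infty(\R)$ with $g(0)=0$. The equation is
\begin{equation}\label{eq:main}
w_t-w_{txx}+\bigl(w+g'(w)\bigr)w_x=bw_xw_{xx}+ww_{xxx},\qquad w(\cdot,0)=w_0 .
\end{equation}
For $g=bw^2/2$ this is the $b$-family, which contains the Camassa--Holm ($b=2$) and Degasperis--Procesi ($b=3$) equations. Other members are the generalized hyperelastic-rod equations ($b=2$, any $g$) and the Fornberg--Whitham equation ($b=3$, $g=w$); see \cite[Section~1.1]{KKS}. Put
\[
c:=\frac{3-b}{2},\qquad \ell:=\frac{2}{b-1}\quad(b\neq1),\qquad K(x):=\frac12e^{-|x|}.
\]
Then \eqref{eq:main} and its derivative take the form
\begin{align}
w_t+ww_x&=-P_x, & P&:=K*\bigl(g(w)+cw_x^2\bigr),\label{eq:nonlocal}\\
w_{xt}+ww_{xx}+\tfrac{b-1}{2}w_x^2&=F, & F&:=g(w)-P.\label{eq:slope}
\end{align}

Dropping $F$ from \eqref{eq:slope} gives the generalized Hunter--Saxton equation. For $b>1$ and each integer $k\geq1$, it has the self-similar profile $U_k$ defined by
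\begin{equation}\label{eq:profile}
y=\int_0^\rho(1+s^{2k})^\ell\,ds,\qquad U_k(y)=-\ell\int_0^\rho(1+s^{2k})^{\ell-1}\,ds,\qquad\rho\in\R .
\end{equation}
Up to scaling, $U_1$ is the profile of \cite{KKS}. The associated exponents are
\[
\gamma_k:=1-\frac{1}{\ell+\frac1{2k}}=\frac{2k(3-b)+b-1}{4k+b-1}.
\]
They decrease strictly from $\gamma_1=(5-b)/(b+3)$ to the limit $\gamma_\infty:=1-1/\ell=(3-b)/2$.

\subsection{Main result}

We take data in $H^\infty:=\bigcap_sH^s(\R)$, with its Fr\'echet topology, and write $T$ for the maximal time of existence. The solution \emph{blows up} if $T<\infty$. It \emph{breaks} if, in addition, $w$ is bounded on $\R\times[0,T)$. In that case $x_*$ is a \emph{breaking point} if $w_x$ is unbounded in every neighborhood of $(x_*,T)$. We call $x_*$ a \emph{cusp of order $k$} if $\gamma_k>0$ and there are a constant $L>0$ and a characteristic $\xi(t)\to x_*$ such that
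\begin{equation}\label{eq:selfsimilar}
w_x(x,t)=\frac{1+o(1)}{T-t}\,U_k'\!\left(\frac{x-\xi(t)}{L\,(T-t)^{\ell+1/(2k)}}\right)\qquad\text{as }(x,t)\to(x_*,T).
\end{equation}
The relative error here tends to zero however $(x,t)$ approaches $(x_*,T)$, and not only on bounded sets of the self-similar variable.

\begin{theorem}\label{thm:generic}
Let $1<b<5$ and let $g\in C^\infty(\R)$ with $g(0)=0$. Let $\cG\subset H^\infty$ be the set of data whose solution breaks at exactly one point and has a cusp of order $1$ there.
\begin{enumerate}[(i)]
\item The set $\cG$ is non-empty and open. It is open even for the $H^5$ norm.
\item Every datum whose solution breaks is a limit in $H^\infty$ of data in $\cG$ with the same blow-up time.
\item The same holds for every datum whose solution blows up, in each of these cases:
\begin{enumerate}[(a)]
\item $b=2$;
\item $1<b\leq3$ and $-C_0|w|\leq g(w)\leq\frac b2w^2+C_0|w|$ on $\R$ for some $C_0\geq0$;
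\item $3<b<5$ and $g',g'',g'''$ are bounded;
\item $3<b<5$, $g(w)=\frac b2w^2$, and $w_0-w_0''\in L^1(\R)$.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, every solution that blows up breaks.
\end{enumerate}
\end{theorem}

The set $\cG\cup(H^\infty\setminus\overline{\cG})$ is open and dense in $H^\infty$. For data in this set, the solution either does not break or forms one self-similar $C^{(5-b)/(b+3)}$ cusp. In cases (a)--(c), it is either global or forms one such cusp. All the models named above fall under (a), (b), or (d).

\subsection{Classification of breaking waves}

We write $[f]_{C^\gamma(\Omega)}$ for the H\"older seminorm, which is the oscillation when $\gamma=0$. For positive quantities, $A\sim B$ means that $A/B$ is bounded above and below by positive constants.

\begin{theorem}\label{thm:class}
Let $b\in\R$ and let $g\in C^\infty(\R)$ with $g(0)=0$. Suppose that the solution with data $w_0\in H^\infty$ breaks. Then $1<b<5$. The breaking points form a non-empty compact set, and $w_x$ is bounded outside any neighborhood of this set. Each breaking point $x_*$ is of one of the following types.
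\begin{enumerate}[(i)]
\item It is a cusp of some order $k\geq1$. For each sufficiently small open interval $\Omega\ni x_*$ and each $\gamma\in[\gamma_k,1]$,
\begin{equation}\label{eq:rate}
[w(\cdot,t)]_{C^\gamma(\Omega)}\sim(T-t)^{-(\ell+\frac1{2k})(\gamma-\gamma_k)}\qquad\text{as }t\uparrow T .
\end{equation}
Near $x_*$ the solution extends continuously to $t=T$, and for some $C_*>0$
\begin{equation}\label{eq:final}
w(x,T)-w(x_*,T)=-(C_*+o(1))\sgn(x-x_*)\,|x-x_*|^{\gamma_k}\qquad\text{as }x\to x_* .
\end{equation}
\item It is \emph{flat}, in the following sense. We have $b\leq3$, and on each bounded open interval $\Omega\ni x_*$ the seminorm $[w(\cdot,t)]_{C^\gamma(\Omega)}$ stays bounded for $\gamma=\gamma_\infty$ and tends to infinity for $\gamma\in(\gamma_\infty,1]$.
\end{enumerate}
Conversely, let $1<b<5$. For each $k$ with $\gamma_k>0$, some $w_0\in C_c^\infty(\R)$ produces a single cusp of order $k$. If $b\leq3$, some $w_0\in H^\infty$ produces a single flat point.
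\end{theorem}

Thus $(5-b)/(b+3)$ is the best regularity that a breaking wave can have. For $b=2$ the possible exponents are $3/5,5/9,7/13,\dots$ and $1/2$. For $b>3$ there are only finitely many. For $11/3\leq b<5$ we have $\gamma_2\leq0$, so every breaking point of every breaking wave is a cusp of order $1$.

For data in $\cG$, Theorem~\ref{thm:class} gives all the conclusions of \cite[Theorem~1.1]{KKS}. It also shows that the data of that theorem lie in $\cG$. Hence their solutions satisfy \eqref{eq:selfsimilar} and are stable under all small perturbations.

\begin{remark}[What remains open]
Outside cases (a)--(d), we do not know whether solutions with unbounded amplitude can fill an open set of data. This is the only obstacle to proving Theorem~\ref{thm:generic}(iii) for every $g$.
\end{remark}

\subsection{Related works}

\noindent\textit{Self-similar cusp formation.}
The closest result is \cite{KKS}. It uses the modulation method of Buckmaster, Shkoller, and Vicol \cite{BSV}, as do the earlier papers on the Camassa--Holm equation \cite{KKY} and the Fornberg--Whitham equation \cite{SW}. All of these start from data near a profile. The Burgers equation has a well-known hierarchy of profiles with exponents $1/(2k+1)$ \cite{EF,CGM}, which is the case $\ell=1$ of \eqref{eq:profile}. This hierarchy was realized for perturbed Burgers equations by Oh and Pasqualotto \cite{OP} and for the Euler equations by Neal, Shkoller, and Vicol \cite{NSV}.

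\medskip
\noindent\textit{Generic singularities of conservative solutions.}
Bressan and Chen \cite{BC} obtained generic regularity by applying Thom's transversality theorem to a semilinear system that stays smooth past the singular time. The method was applied to Camassa--Holm type equations in \cite{LZ,Yang}. Armstrong, Chen, Huang, and Shen \cite{ACHS} used it to find the generic exponent $\gamma_1$ for local equations of Hunter--Saxton type with integer $\ell\geq2$, and for a nonlocal family with even $\ell$. In particular, the generic exponent $3/5$ for the Camassa--Holm equation is known. Kim and Kwon \cite{KK} describe how such a cusp evolves after the breaking time. For non-integer $\ell$ the semilinear system is not smooth. For $\ell<2$ and $\ell\neq1$ the pressure integrand is singular, and the pressure itself can be unbounded.

\medskip
\noindent\textit{Lagrangian formulas.}
We use the fact that a power of the Jacobian of the flow solves a linear second-order equation. Preston \cite{Pr} exploited this for the $\mu$-Camassa--Holm family; see also \cite{BLM}. Our factorization of the Jacobian is modeled on the representation formula of Sarria and Saxton \cite{SS} for the generalized Proudman--Johnson equation. The combinations $w_x\pm w$ are standard in breaking criteria \cite{Br}. Topological selection of unstable parameters is a standard step in blow-up constructions; see, for example, \cite{OP}.

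\medskip
\noindent\textit{The present work.}
The main contribution is the treatment of all breaking data for arbitrary $b$ and $g$. The proofs of Theorem~\ref{thm:generic}(i)--(ii) and Theorem~\ref{thm:class} use no conserved energy, no transported momentum, and no continuation beyond the time $T$.

\subsection{Main ideas of the proof}

Let $J$ be the Jacobian of the flow of $w$, let $\alpha$ be the Lagrangian label, and let $\phi=J^{1/\ell}$. Then $\ell\phi_{tt}=F\phi$, and breaking means that $\phi$ reaches zero. We first show that $\|F\|_{L^\infty}$ is integrable in time for every bounded solution. The reason is that far from the origin there are always characteristics whose slope is small at both ends of a time interval. Along them the quadratic part of the pressure, which has a sign, must be integrable.

The shape of the singularity is then decided by how $\phi(\cdot,T)$ vanishes. We do not know that this function is smooth. We obtain its leading Taylor term at a zero by induction on $n$, from derivative bounds in the regions $|\alpha|^n\leq T-t$. The order of vanishing is therefore even or infinite, and this gives Theorem~\ref{thm:class}.

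For Theorem~\ref{thm:generic} we write $\phi=z\psi$, where $z$ is a positive solution of the same linear equation. The factor $z$ absorbs the most singular effect of the pressure, and $\psi$ satisfies a Lipschitz estimate in $C^2$ with respect to the data. We perturb the solution shortly before $T$ so as to add a small multiple of $\alpha^2$ to $\psi$. Two more parameters are chosen by Brouwer's theorem so that one zero of $\psi(\cdot,T)$ stays in place. All other zeros disappear, and the remaining one becomes nondegenerate. The new $\psi$ is at least half of the old one, which keeps the amplitude under control.

\medskip
\emph{Plan of the paper.} Section~\ref{sec:prelim} records the properties of the profiles and the Lagrangian equations. Section~\ref{sec:apriori} bounds the pressure up to the blow-up time. Section~\ref{sec:class} proves the classification, and Section~\ref{sec:generic} proves Theorem~\ref{thm:generic}. Appendix~\ref{app:data} constructs data of each admissible type.

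\section{Self-similar profiles and Lagrangian variables}\label{sec:prelim}

We write $\tau:=T-t$, $\|\cdot\|:=\|\cdot\|_{L^\infty(\R)}$, and $\|f\|_{C^j}:=\sum_{i\leq j}\|f^{(i)}\|$.

\subsection{The profiles}

\begin{lemma}\label{lem:profile}
Let $\ell>0$ and $n=2k$. The function $U=U_k$ is smooth and odd, and it solves
\[
\Bigl(1+\frac1\ell U'\Bigr)U'+\Bigl(U+\Bigl(\ell+\frac1n\Bigr)y\Bigr)U''=0.
\]
Moreover, $-U'(y)=\ell/(1+\rho^n)\sim(1+|y|)^{\gamma_k-1}$ and $|yU''|\leq n|U'|$.
\end{lemma}

\begin{proof}
Differentiating in $\rho$, we find
\[
U'=-\frac{\ell}{1+\rho^n},\qquad U''=\frac{\ell n\rho^{n-1}}{(1+\rho^n)^{\ell+2}},\qquad U+\Bigl(\ell+\frac1n\Bigr)y=\frac{\rho(1+\rho^n)^\ell}{n}.
\]
The equation follows. The bounds follow from $1+|y|\sim(1+|\rho|)^{n\ell+1}$ and $|y|\leq|\rho|(1+\rho^n)^\ell$.
\end{proof}

\subsection{Local existence and blow-up criterion}

We use the following standard facts. Each $w_0\in H^\infty$ has a unique maximal solution $w\in C^1([0,T);H^\infty)$. If $T<\infty$, then $\limsup_{t\uparrow T}\|w_x\|=\infty$. If $t_1<T$ and $s\geq5$, then solutions with data $H^s$-close to $w_0$ exist on $[0,t_1]$ and depend continuously on the data in $C([0,t_1];H^s)$. These facts come from Kato's theorem \cite{Kato}, applied as in \cite[Section~2]{EY} and \cite[Appendix~B]{KKS}. The argument given there needs neither a restriction on $b$ nor a spatial weight for these assertions. The equation is invariant under $w(x,t)\mapsto w(-x,-t)$, so the same facts hold backward in time.

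We also differentiate attained spatial extrema in time, as in \cite[Theorem~2.1]{CE}. Such an extremum is locally Lipschitz, and its derivative equals almost everywhere the time derivative at an extremal point.

\subsection{The Lagrangian equations}

Let $X_t=w(X,t)$. Unless stated otherwise, the labels are fixed by $X(\alpha,t_0)=\alpha$ at a time $t_0$ close to $T$. Put
\[
J:=X_\alpha,\qquad u:=w\circ X,\qquad v:=w_x\circ X,\qquad Q:=P_x\circ X,\qquad N:=K*w_x^2.
\]
We keep the letters $F,P,N$ for their compositions with $X$. Equations \eqref{eq:nonlocal} and \eqref{eq:slope} give
\begin{equation}\label{eq:lag}
u_t=-Q,\qquad u_\alpha=J_t=vJ,\qquad v_t=-\tfrac{b-1}{2}v^2+F .
\end{equation}
For $b\neq1$, the function $\phi:=J^{1/\ell}$ therefore satisfies
\begin{equation}\label{eq:phi}
\ell\phi_{tt}=F\phi,\qquad v=\ell\phi_t/\phi,\qquad u_\alpha=\ell\phi^{\ell-1}\phi_t .
\end{equation}
A smooth change of labels multiplies $\phi$ by a smooth positive factor independent of $t$. It does not affect the number or the orders of the zeros of $\phi$ at time $T$.

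Since $P_{xx}=-F-cw_x^2$, we have
\begin{gather}
F_\alpha=g'(u)J_t-QJ,\qquad Q_\alpha=-FJ-cJ_t^2/J,\label{eq:Fa}\\
F_{\alpha\alpha}=(g''(u)+c)J_t^2+g'(u)J_{t\alpha}-QJ_\alpha+FJ^2 .\label{eq:Faa}
\end{gather}
Also
\begin{equation}\label{eq:PQ}
P(\alpha)=\int_\R K\bigl(X(\alpha)-X(\beta)\bigr)\bigl(g(u)J+cJ_t^2/J\bigr)(\beta)\,d\beta,
\end{equation}
and $Q$ is the same integral with the extra factor $\sgn(\beta-\alpha)$. We measure the nonlocal terms by
\[
h(t):=1+\|F\|+\|P_x\|+|c|\,\|N\| .
\]

We will often use the following bound. If $\ell y''=Fy+f$ along a characteristic, then Taylor's formula and Gronwall's inequality give
\begin{equation}\label{eq:ode}
|y(t)|\leq C\Bigl(|y(t_0)|+|y'(t_0)|+\int_{t_0}^t\tau|f|\Bigr)\exp\Bigl(C\int_{t_0}^t\tau h\Bigr).
\end{equation}
A bound for $y'$ then follows by integrating the equation once.

\section{Estimates up to the blow-up time}\label{sec:apriori}

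In this section $T<\infty$. Given $t_0$ and $R$, we put
\[
E(t):=\int_{X(-R,t)}^{X(R,t)}w_x^2\,dx .
\]
Since $|N_x|\leq N$, we have $N(x)\leq e^{|x-x'|}N(x')$. Also $E\leq CN(x)$ whenever $x$ and $X(\pm R,t)$ lie in a fixed bounded set.

\subsection{The pressure of a breaking wave}

Suppose that $|g'(w)|\leq L_0$ on $\R\times[0,T)$. We have $F+cN=-K'*(g'(w)w_x)$ and $P_x-cN_x=K*(g'(w)w_x)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:FN}
|F+cN|\leq L_0\sqrt N,\qquad |P_x|\leq|c|N+L_0\sqrt N .
\end{equation}

\begin{lemma}\label{lem:riccati}
Let $b\neq3$, let $\varsigma:=\sgn c$, and suppose that $|g'(w)|\leq L_0$. There are $\tau_0\in(0,1]$ and $C_1$, depending only on $b$ and $L_0$, with the following property. If $T-t_0\leq\tau_0$ and $|v(t_0)|\leq1$ on a characteristic, then on that characteristic $\varsigma v\leq2$ throughout $[t_0,T)$, and
\[
\int_{t_0}^tN\leq C_1\qquad\text{for every $t$ such that }\varsigma v(t)\geq-1 .
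\]
\end{lemma}

\begin{proof}
By \eqref{eq:FN}, $\varsigma F\leq C-|c|N/2$. Thus $\theta:=\arctan(\varsigma v)$ satisfies
\[
\theta'\leq C'-\frac{|c|N}{2(1+v^2)},
\]
where $C'$ depends only on $b$ and $L_0$. Choose $\tau_0$ with $C'\tau_0\leq\arctan2-\pi/4$. Integrating forward from $t_0$ gives $\varsigma v\leq2$. If $\varsigma v(t)\geq-1$, integrating backward from $t$ gives $\varsigma v\geq-2$ on $[t_0,t]$. Then $1+v^2\leq5$ on this interval, so $\frac{|c|}{10}\int_{t_0}^tN\leq\pi$.
\end{proof}

\begin{proposition}\label{prop:L1}
Let $b\in\R$. If $w$ breaks, then $h\in L^1(0,T)$.
\end{proposition}

\begin{proof}
Let $|w|\leq A$. If $b=3$, then $h$ is bounded. Let $b\neq3$ and $T-t_0\leq\tau_0$. Choose $R$ so that $|v(\alpha,t_0)|\leq1$ for $|\alpha|\geq R-3A$.

Fix $|\alpha|\geq R$ and $t\in(t_0,T)$. By the mean value theorem, there is a point within distance $A$ of $X(\alpha,t)$ where $|w_x|\leq1$. Its characteristic stays within distance $3A$ of $X(\alpha,\cdot)$ on $[t_0,t]$, so Lemma~\ref{lem:riccati} applies to it. Therefore $\int_{t_0}^tN(\alpha,s)\,ds\leq e^{3A}C_1$. It follows that
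\[
\int_{t_0}^T|F(\alpha,s)|\,ds\leq C_2\qquad\text{for }|\alpha|\geq R,
\]
with $C_2$ independent of $t_0$. We may thus assume that $|b-1|(C_2+2)^2(T-t_0)\leq1$. A continuity argument in \eqref{eq:lag} now gives $|v|\leq C_2+2$ for $|\alpha|\geq R$. Hence $\|N\|\leq C+E\leq C+CN|_{\alpha=R}$, which is integrable in time. Finally, $h\leq C(1+\|N\|)$.
\end{proof}

\subsection{Solutions not assumed to be bounded}

The next proposition is needed only for Theorem~\ref{thm:generic}(iii).

\begin{proposition}\label{prop:cases}
In cases \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:generic}, $w$ is bounded. In cases \textup{(c)} and \textup{(d)}, $\tau h\in L^1(0,T)$.
\end{proposition}

\begin{proof}
\emph{Case \textup{(a)}.} Multiplying \eqref{eq:main} by $w$ shows that the $H^1$ norm is conserved.

\smallskip
\emph{Case \textup{(b)}.} Let $W_0$ be a primitive of $w_0$, and put
\[
W:=W_0-\int_0^t\bigl(\tfrac12w^2+P\bigr)\,ds,\qquad \cM:=W-w_x,\qquad \cM_0:=\cM(\cdot,0),\qquad\Lambda(t):=\int_0^t\|w\|\,ds .
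\]
Then $W_x=w$, $\cM_x=m:=w-w_{xx}$, and $W=K*\cM$. Using \eqref{eq:slope}, we get
\[
\cM_t+w\cM_x=\tfrac{b-1}{2}(w_x^2-w^2)+\tfrac b2w^2-g(w),\qquad w_x\pm w=(K\pm K')*\cM-\cM .
\]
The kernels $K\pm K'$ are probability densities with first absolute moment $1$.

Let $\kappa=1+\|m(\cdot,0)\|$ and fix $x_0$. The function $\cM+\kappa\sqrt{1+(x-x_0)^2}$ attains its minimum in $x$, which we call $\mu(t)$. At a minimum point $x$ we have $\cM(y)-\cM(x)\geq-\kappa|y-x|$ for all $y$. Hence, at that point, $|\cM_x|\leq\kappa$ and $w_x\pm w\geq-\kappa$. The latter implies $w_x^2-w^2\geq-2\kappa|w|$. Therefore
\begin{equation}\label{eq:minprinciple}
\cM(x_0,t)+\kappa\geq\mu(t)\geq\mu(0)-(b\kappa+C_0)\Lambda(t).
\end{equation}
Since $\mu(0)\geq\cM_0(x_0)$ and $x_0$ is arbitrary, $f:=\cM-\cM_0+\kappa+(b\kappa+C_0)\Lambda$ is nonnegative. Thus
\[
|w-w_0|=|K'*f|\leq K*f=W-W_0+\kappa+(b\kappa+C_0)\Lambda .
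\]
As $c\geq0$ and $g(w)\geq-C_0|w|$, we have $W-W_0\leq C_0\Lambda$. Gronwall's inequality now bounds $w$.

\smallskip
\emph{Case \textup{(c)}.} Here $c<0$. Take $T-t_0\leq\tau_0$, and choose $R$ with $|v(\alpha,t_0)|\leq1$ for $|\alpha|\geq R$. By Lemma~\ref{lem:riccati} and \eqref{eq:FN}, there is $A_1$ such that, for $|\alpha|\geq R$,
\[
v\geq-2,\qquad\text{and}\qquad |u(\alpha,t)|\leq A_1\ \text{ whenever }v(\alpha,t)\leq0 .
\]
Suppose that $w>A_1$ at some $x\geq X(R,t)$. Since $w\to0$ at $+\infty$, there is a point further right with $w>A_1$ and $w_x\leq0$, which is impossible. So $u\leq A_1$ for $\alpha\geq R$. Likewise $u\geq-A_1$ for $\alpha\leq-R$. Hence $X$ is bounded on $[-R,R+1]\times[t_0,T)$.

In particular $\int_R^{R+1}\phi^\ell\,d\alpha\leq C$. For each $t$ there is therefore a label in $[R,R+1]$ with $\phi(t)\leq C$. Since $v\geq-2$, we have $\phi\sim1$ on $[t_0,t]$ at this label. There we also have $F\geq|c|N/2-C\geq E/C-C$. Integrating \eqref{eq:phi} twice gives $\int_{t_0}^t(t-s)E(s)\,ds\leq C$. Thus $\tau E\in L^1$.

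Let $V:=\max_xw_x\geq0$. Then $\|N\|\leq E+V^2+4$. Since $|c|+1=1/\ell$, \eqref{eq:FN} gives $F\leq N/\ell+C$, and so
\[
V'\leq-V^2/\ell+\|N\|/\ell+C\leq C(1+E).
\]
Hence $V\leq C+C\int_{t_0}^tE$. It follows that $V\in L^1$ and $\tau V\leq C$, so $\tau V^2\in L^1$. Thus $\tau\|N\|\in L^1$, and $\tau h\in L^1$ by \eqref{eq:FN}.

\smallskip
\emph{Case \textup{(d)}.} We use the notation of case (b). Now $\cM_0$ is bounded, so \eqref{eq:minprinciple} holds for every $\kappa>0$, with $C_0=0$. Letting $\kappa\to0$ gives $\cM\geq\inf\cM_0$. After adding a constant to $W_0$, we have $\cM\geq1$, and hence
\[
W\geq1,\qquad|w|\leq W,\qquad-\cM\leq w_x\leq W .
\]
For this $g$, the quantity $(m\circ X)J^b$ is constant in time. Thus $m(\cdot,t)\in L^1$, and $|m|\,dx=|m(\alpha,t_0)|J^{1-b}\,d\alpha$. The limits $\cM(\pm\infty,t)$ do not depend on $t$; let $B$ be the larger one. Choose $t_0$, and then $R$, so that
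\[
e^{(b-1)(B+3)(T-t_0)}\leq2,\qquad\int_{|x|\geq R}|m(x,t_0)|\,dx\leq1 .
\]
As long as $\cM\leq B+3$ on the labels $|\alpha|\geq R$, we have $J^{1-b}\leq2$ there, and therefore $\cM\leq B+2$. So this bound holds up to $T$.

Let $d:=X(R,t)-X(-R,t)$, let $S_0$ be the integral of $\cM$ between these two points, and let $S:=\|W\|$. From $w=K'*\cM$ we get $d'\leq C-e^{-d}S_0$. So $d$ is bounded, and $S_0\in L^1$ because $d>0$. Hence $S\leq C+S_0$ is integrable, and $X(\pm R,t)$ is bounded. Next,
\begin{equation}\label{eq:Wt}
W_t=-\tfrac12w^2-P\geq|c|N-CS^2 .
\end{equation}
This gives $(\log S)'\geq-CS$, so $S(t)\leq CS(t')$ for $t\leq t'$. Integrating in $t'$ gives $\tau S\leq C$, and thus $\tau S^2\in L^1$. Multiplying \eqref{eq:Wt} by $\tau$ and integrating by parts at $x=0$, we find $\tau N|_{x=0}\in L^1$. Finally, $h\leq C(S^2+E)\leq C(S^2+N|_{x=0})$.
\end{proof}

\subsection{Factorization of the Jacobian}

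Let $b\neq1$. If $z>0$ solves the same linear equation as $\phi$, then the Wronskian of $z$ and $\phi$ is constant in time. Thus, with $\psi:=\phi/z$,
\begin{equation}\label{eq:factor}
J=(z\psi)^\ell,\qquad\ell z_{tt}=Fz,\qquad\psi_t=-p(\alpha)z^{-2},\qquad v=\ell\Bigl(\frac{z_t}{z}+\frac{\psi_t}{\psi}\Bigr).
\end{equation}
We call $(z,\psi,p)$ a \emph{factorization} of the solution.

\begin{lemma}\label{lem:factor}
Let $b\neq1$ and $\tau h\in L^1$, and suppose that $w$ or $g''$ is bounded. There are $t_0\geq T-1$, $R\geq1$, and a factorization on $[t_0,T)$ with the following properties.
\begin{enumerate}[(i)]
\item At $t_0$ we have $z=\psi=1$ and $z_t=0$. Moreover $p\in H^\infty$, $|z-1|\leq1/3$, and $|z_t|+|u|\leq CI(t)$, where $I(t):=1+\int_{t_0}^th$ belongs to $L^1(t_0,T)$. The functions $z,\psi,\psi_t$ converge uniformly as $t\uparrow T$.
\item If $\psi(\alpha,T)\leq1/2$, then $|\alpha|<R$ and $\psi_t(\alpha,t)\leq-1/8$ for all $t$. Otherwise $\psi(\alpha,t)\geq1/2$ for all $t$. In particular $\psi\geq\tau/8$.
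\item The compact set $\cZ:=\{\alpha:\psi(\alpha,T)=0\}$ is not empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_0\geq T-1$ with $\int_{t_0}^T\tau h\leq|\ell|/4$, and let $z$ solve $z=1+\ell^{-1}\int_{t_0}^t(t-s)Fz\,ds$. Then $|z-1|\leq1/3$ and $p=-w_x(\cdot,t_0)/\ell$. The rest of (i) follows from \eqref{eq:lag}, \eqref{eq:factor}, and Fubini's theorem.

The function $\psi=1-p\int_{t_0}^tz^{-2}$ is positive and monotone in $t$. If $\psi(\alpha,T)\leq1/2$, then $p(\alpha)\geq2/9$, so $\psi_t\leq-1/8$. Since $p\to0$ at infinity, this proves (ii).

If $\cZ$ were empty, then $\psi$ would be bounded below, so $\|w_x\|\leq CI$ and $I'=h\leq CI^2$. Since $I\in L^1$, Gronwall's inequality would bound $I$, and hence $w_x$. This contradicts the blow-up criterion.
\end{proof}

\section{Classification and sharp H\texorpdfstring{\"o}{o}lder regularity at blow-up}\label{sec:class}

In this section $w$ breaks, so $h\in L^1$ by Proposition~\ref{prop:L1}. This already excludes $b=1$, where $v_t=F$ would make the slope bounded.

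Let $b\neq1$. By Lemma~\ref{lem:factor} and $h\in L^1$, the functions $X,u,\phi,\phi_t$ converge uniformly as $t\uparrow T$, and the last three are bounded. The zero set of $\Phi:=\phi(\cdot,T)$ is $\cZ$, and $\phi_t(\cdot,T)<0$ on $\cZ$. By \eqref{eq:phi}, the set of breaking points is $X(\cZ,T)$, and $w_x$ is bounded outside any neighborhood of it.

To study a label in $\cZ$, we translate it to $0$. We then choose $r\in(0,1)$ so that $-\phi_t\sim1$ on the rectangle $D:=[-r,r]\times[T-r,T)$. Since $u_\alpha=\ell\phi^{\ell-1}\phi_t$ and $u$ is bounded,
\begin{equation}\label{eq:rect}
\phi\sim\tau+\Phi(\alpha)\quad\text{on }D,\qquad\int_{-r}^r\phi^{\ell-1}\,d\alpha\leq C .
\end{equation}

\subsection{No breaking for \texorpdfstring{$b<1$}{b<1}}

Here $\ell<0$. Let $0$ be the largest element of $\cZ$. By \eqref{eq:Fa}, $|F_\alpha\phi|\leq Ch\phi^\ell$. On $D$, the function $\phi^\ell$ is bounded below and increasing in $t$. Applying \eqref{eq:ode} to $\ell\phi_{\alpha tt}=F\phi_\alpha+F_\alpha\phi$, we get $|\phi_\alpha|\leq C\phi^\ell$. By \eqref{eq:rect},
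\[
|\log\phi(r,t)-\log\phi(0,t)|\leq C\int_0^r\phi^{\ell-1}\,d\alpha\leq C .
\]
This is impossible, because $\Phi(0)=0<\Phi(r)$. From now on $b>1$.

\subsection{The order of vanishing}

Put $\sigma_n:=\ell-1+1/n$ and $\partial:=\partial_\alpha$. Note that $\sigma_{2k}>0$ if and only if $\gamma_k>0$. The following pointwise estimate holds for any solution and any choice of labels.

\begin{lemma}\label{lem:deriv}
Let $n\geq1$ and $i\geq0$ be integers, with $\sigma_n\geq0$. Suppose that at some point $(\alpha,t)$
\[
|u|+\phi\leq M,\qquad|\partial^j\phi|\leq M\phi^{1-j/n},\qquad|\partial^j\phi_t|\leq M\qquad(0\leq j\leq i).
\]
Then at that point
\begin{equation}\label{eq:deriv}
\bigl|\ell\,\partial^j\phi_{tt}-F\,\partial^j\phi\bigr|\leq Ch\,\phi^{1-j/n}\qquad(0\leq j\leq i+1),
\end{equation}
where $C$ depends only on $M,n,i,b,g$.
\end{lemma}

\begin{proof}
Let $d:=\phi^{1/n}$. Since $\sigma_n\geq0$, we have $\phi^{\ell-1}\leq C/d$. The chain rule gives $|\partial^j\phi^a|\leq C_a\phi^ad^{-j}$ for $j\leq i$ and real $a$. Hence, for $j\leq i$,
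\[
|\partial^jJ|\leq C\phi\,d^{-j-1},\qquad|\partial^jJ_t|\leq Cd^{-j-1},\qquad|\partial^j(J_t^2/J)|\leq C\phi^{-1}d^{-j-1}.
\]
As $u_\alpha=J_t$, we also have $|\partial^jg'(u)|\leq Cd^{-j}$. Induction on $j$ in \eqref{eq:Fa} now gives
\[
|\partial^jF|+\phi\,|\partial^jQ|\leq Chd^{-j}\qquad(0\leq j\leq i+1).
\]
Leibniz's rule applied to $\ell\phi_{tt}=F\phi$ yields \eqref{eq:deriv}.
\end{proof}

\begin{proposition}\label{prop:order}
Let $0\in\cZ$. Either
\begin{equation}\label{eq:order}
\Phi(\alpha)=a\alpha^{2k}+O(|\alpha|^{2k+1})\qquad\text{with }a>0\text{ and }\gamma_k>0,
\end{equation}
or $\Phi(\alpha)=O(|\alpha|^n)$ for every $n$ and $b\leq3$. In both cases $b<5$.
\end{proposition}

\begin{proof}
First we note that
\begin{equation}\label{eq:sigma}
\Phi(\alpha)=O(|\alpha|^n)\quad\Longrightarrow\quad\sigma_n>0 .
\end{equation}
This is clear if $\ell\geq1$. If $\ell<1$, then \eqref{eq:rect} and Fatou's lemma show that $|\alpha|^{n(\ell-1)}$ is integrable near $0$, which is the claim.

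Let $D_n:=\{(\alpha,t)\in D:|\alpha|^n\leq\tau\}$. These sets increase with $n$. Each is a union of time intervals starting at $t=T-r$, so \eqref{eq:ode} can be used inside it. Consider the statement
\begin{equation}\tag{$\mathrm H_n$}
|\partial^j\phi|\leq C\tau^{1-j/n}\quad\text{and}\quad|\partial^j\phi_t|\leq C\quad\text{on }D_n,\qquad0\leq j\leq n .
\end{equation}
By \eqref{eq:rect}, it implies that $\phi\sim\tau$ on $D_n$ and that $\Phi=O(|\alpha|^n)$. Hence it implies $\sigma_n>0$.

Lemma~\ref{lem:deriv} with $n=1$ and $i=0$, together with \eqref{eq:ode}, shows that $\phi_\alpha$ and $\phi_{t\alpha}$ are bounded on all of $D$. This proves $(\mathrm H_1)$.

Assume $(\mathrm H_n)$. Use Lemma~\ref{lem:deriv} with $i=n$ and $j=n+1$. The right side of \eqref{eq:deriv} is at most $Ch\tau^{-1/n}$, so \eqref{eq:ode} shows that $\partial^{n+1}\phi$ is bounded on $D_n$. For $j\leq n$, the function $\partial^j\phi(0,t)$ is Lipschitz in $t$. Its limit at $T$ is zero for $j<n$. Call the limit $n!\,a$ for $j=n$. Taylor's formula gives
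\[
\phi(\alpha,t)-\phi(0,t)=a\alpha^n+O\bigl(\tau|\alpha|+|\alpha|^{n+1}\bigr)\qquad\text{on }D_n .
\]
Since $\phi_{t\alpha}$ is bounded on $D$, the left side equals $\Phi(\alpha)+O(\tau|\alpha|)$. Taking $\tau=|\alpha|^n$, we obtain
\[
\Phi(\alpha)=a\alpha^n+O(|\alpha|^{n+1}).
\]
If $a\neq0$, then $\Phi\geq0$ forces $a>0$ and $n$ even, and \eqref{eq:order} holds.

Suppose that $a=0$. We prove $(\mathrm H_{n+1})$. By \eqref{eq:sigma} and \eqref{eq:rect}, $\sigma_{n+1}>0$ and $\phi\sim\tau$ on $D_{n+1}$. This settles $j=0$. Taylor's formula shows that
\begin{equation}\label{eq:taylor}
|\partial^j\phi|\leq C\bigl(\tau+|\alpha|^{n+1-j}\bigr)\qquad(1\leq j\leq n+1)
\end{equation}
on $D_n$. Let $1\leq j\leq n+1$, and assume that the bounds of $(\mathrm H_{n+1})$ hold for all orders less than $j$. Apply Lemma~\ref{lem:deriv} on $D_{n+1}$, with $n+1$ in place of $n$ and with $i=j-1$. The right side of \eqref{eq:deriv} is at most $Ch$, so $\partial^j\phi_t$ is bounded on $D_{n+1}$. A point of $D_{n+1}\setminus D_n$ lies within time $|\alpha|^n$ of the point $(\alpha,T-|\alpha|^n)\in D_n$. Hence \eqref{eq:taylor} extends to $D_{n+1}$, where it gives $|\partial^j\phi|\leq C\tau^{1-j/(n+1)}$. This completes the induction on $j$.

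If the induction on $n$ never stops, then $\Phi=O(|\alpha|^n)$ and $\sigma_n>0$ for all $n$. Hence $\ell\geq1$, that is, $b\leq3$. If it stops, then $\gamma_1\geq\gamma_k>0$, so $b<5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

We have shown that $1<b<5$. Let $x_*=X(0,T)$ with $0\in\cZ$.

Suppose that \eqref{eq:order} holds, and put $n=2k$, $\mu=-\phi_t(0,T)>0$, and $\xi(t)=X(0,t)$. The zero of $\Phi$ is isolated, so $X(\cdot,T)$ is strictly increasing near $0$. Thus $(x,t)\to(x_*,T)$ is equivalent to $(\alpha,t)\to(0,T)$. In this limit,
\[
\phi_t=-\mu+o(1),\qquad\phi=\Phi-\int_t^T\phi_t\,ds=(1+o(1))(a\alpha^n+\mu\tau).
\]
Write $\alpha=(\mu\tau/a)^{1/n}\rho$, let $y$ be given by \eqref{eq:profile}, and put $L=\mu^\ell(\mu/a)^{1/n}$. Then
\[
x-\xi(t)=\int_0^\alpha\phi^\ell=(1+o(1))L\tau^{\ell+1/n}y,\qquad w_x=\frac{\ell\phi_t}{\phi}=\frac{1+o(1)}{\tau}U_k'(y).
\]
Since $|yU_k''|\leq n|U_k'|$, multiplying $y$ by $1+o(1)$ multiplies $U_k'(y)$ by $1+o(1)$. This proves \eqref{eq:selfsimilar}.

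Let $\lambda=\tau^{\ell+1/n}$, so that $\lambda^{\gamma_k-1}=1/\tau$. By \eqref{eq:selfsimilar} and Lemma~\ref{lem:profile}, $-w_x\sim(\lambda+|x-\xi|)^{\gamma_k-1}$ near $(x_*,T)$. The increment of $w$ over a subinterval of $\Omega$ of length $d$ is therefore at most
\[
C\min\{d\lambda^{\gamma_k-1},d^{\gamma_k}\}\leq Cd^\gamma\lambda^{\gamma_k-\gamma}.
\]
The increment over $[\xi,\xi+\lambda]$ has size comparable to $\lambda^{\gamma_k}$. This proves \eqref{eq:rate}. At time $T$,
\[
X(\alpha,T)-x_*=\int_0^\alpha\Phi^\ell,\qquad u(\alpha,T)-u(0,T)=\ell\int_0^\alpha\Phi^{\ell-1}\phi_t .
\]
These are asymptotic to positive multiples of $\sgn(\alpha)|\alpha|^{n\ell+1}$ and $-\sgn(\alpha)|\alpha|^{n\sigma_n}$. The ratio of the second exponent to the first is $\gamma_k$, which gives \eqref{eq:final}.

Suppose instead that $\Phi$ vanishes to infinite order, so that $\ell\geq1$. Since $|w_x|^\ell dx=|\ell\phi_t|^\ell d\alpha$, the slope is bounded in $L^\ell(\Omega)$. H\"older's inequality then bounds $[w]_{C^{\gamma_\infty}(\Omega)}$. For each $n=2k$, we have $\phi\sim\tau$ on the labels $0\leq\alpha\leq\tau^{1/n}$. Across them $X$ changes by $\sim\tau^{\ell+1/n}$ and $u$ by $\sim\tau^{\sigma_n}$. So $[w]_{C^\gamma(\Omega)}\to\infty$ for $\gamma>\gamma_k$. As $k$ is arbitrary, $x_*$ is flat.

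The existence statements are proved in Appendix~\ref{app:data}.\qed

\medskip
The sharp exponents of the different types are distinct. Consequently, $w_0\in\cG$ if and only if $w$ breaks and $\phi(\cdot,T)$ has exactly one zero, which has order two.

\section{Stability and density of the nondegenerate cusp}\label{sec:generic}

Let $1<b<5$, and fix $\nu\in(0,1/8]$ with $\ell\geq\frac12+2\nu$. Until Section~\ref{sec:conclusion} we assume that
\begin{equation}\label{eq:standing}
g''\text{ and }g'''\text{ are bounded},\qquad T<\infty,\qquad\tau h\in L^1(0,T).
\end{equation}
We use the factorization, the labels, and the radius $R$ of Lemma~\ref{lem:factor}. After translating and enlarging $R$, we may assume that $0\in\cZ$. A tilde marks quantities belonging to a second solution, and $\delta f:=\wt f-f$.

\subsection{Bounds on the nonlocal terms}

Consider any factorization in which $z,1/z,\psi,p$ are bounded and $\psi$ is bounded below for $|\alpha|\geq R$. The formula for $v$ in \eqref{eq:factor} gives
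\begin{equation}\label{eq:Nbound}
\|N\|\leq C\Bigl(1+\|z_t\|^2+\int_{-R}^R\psi^{\ell-2}\,d\alpha\Bigr).
\end{equation}
For $M\geq1$ and $r\in(0,1]$, we consider the following conditions at a given time:
\begin{gather}
\|z\|_{C^2}+\|1/z\|+\|\psi\|_{C^2}+\|p\|_{C^2}\leq M,\qquad\psi\geq\frac rM,\qquad\psi\geq\frac1M\ \text{ for }|\alpha|\geq R,\label{eq:B1}\\
\|z_t\|_{C^1}+\|u\|\leq Mr^{\nu-1/2}.\label{eq:B2}
\end{gather}

\begin{lemma}\label{lem:source}
If \eqref{eq:B1} and \eqref{eq:B2} hold, then
\begin{gather}
\|z_{tt}\|_{C^2}+\|u_t\|\leq Cr^{2\nu-3/2},\label{eq:source}\\
\|u_t\|\leq Cr^{2\nu-1}+C|c|\int_{-R}^R\psi^{\ell-2}\,d\alpha.\label{eq:amplitude}
\end{gather}
If they hold for two solutions, then
\begin{equation}\label{eq:diff}
\|\delta z_{tt}\|_{C^2}+\|\delta u_t\|\leq Cr^{2\nu-3/2}\Delta,
\end{equation}
where
\[
\Delta:=r^{-1}\|\delta\psi\|_{C^2}+\|\delta p\|_{C^2}+\|\delta z\|_{C^2}+r^{1/2-\nu}\bigl(\|\delta z_t\|_{C^1}+\|\delta u\|\bigr).
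\]
The constants depend only on $M,R,\nu,b,g$.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:amplitude} follows from $|Q|\leq\|g(w)\|+|c|\|N\|$ and \eqref{eq:Nbound}.

Say that a quantity $f$ has \emph{weight $a$} if $|f|+|\wt f|\leq Cr^a$ and $|\delta f|\leq Cr^a\Delta$. Weights add under multiplication, and weight $a$ implies every smaller weight. The powers of $z$, and $z_\alpha,z_{\alpha\alpha},p,p_\alpha$, have weight $0$. The quantities $z_t,z_{t\alpha},g'(u),g''(u)$ have weight $\nu-\frac12$, and $g(u)$ has weight $2\nu-1$.

For $0\leq\theta\leq1$, let $\psi_\theta=\psi+\theta\,\delta\psi$. This function is nonnegative on $\R$ and has a bounded second derivative, so $|\partial\psi_\theta|\leq C\psi_\theta^{1/2}$. Also $\|\delta\psi\|_{C^1}\leq r\Delta\leq M\psi_\theta\Delta$. Differentiating in $\theta$, we see that for real $a$
\[
\psi^a\text{ has weight }\min\{a,0\},\qquad(\psi^a)_\alpha\text{ has weight }\min\{a-\tfrac12,0\}.
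\]
Now use $\ell\geq\frac12+2\nu$ and the formulas
\[
J_t=\ell z^{\ell-1}z_t\psi^\ell-\ell pz^{\ell-2}\psi^{\ell-1},\qquad\frac{J_t^2}{J}=\ell^2z^\ell\Bigl(\frac{z_t}{z}\psi^{\ell/2}-\frac{p}{z^2}\psi^{\ell/2-1}\Bigr)^2 .
\]
They give the following weights:
\[
\begin{array}{c|cccc}
\text{quantity}&J,\ J_\alpha&J_t&J_{t\alpha}&J_t^2/J\\ \hline
\text{weight}&0&\nu-\frac12&2\nu-1&2\nu-\frac32
\end{array}
\]
By \eqref{eq:B1}, $|X(\alpha)-X(\beta)|\geq|\alpha-\beta|/C-C$ for both solutions. Since $J$ has weight $0$, the two values of $X(\alpha)-X(\beta)$ differ by at most $C|\alpha-\beta|\Delta$. So the kernel in \eqref{eq:PQ} is at most $Ce^{-|\alpha-\beta|/C}$, and its difference is at most $Ce^{-|\alpha-\beta|/C}\Delta$. Hence $P$, $Q$, and $F$ have weight $2\nu-\frac32$.

By \eqref{eq:Fa} and \eqref{eq:Faa}, so do $F_\alpha$ and $F_{\alpha\alpha}$. Indeed, $g'(u)J_t$ has weight $2\nu-1$, while $(g''(u)+c)J_t^2$ and $g'(u)J_{t\alpha}$ have weight $3\nu-\frac32$. Since $\ell z_{tt}=Fz$ and $u_t=-Q$, we obtain \eqref{eq:diff}. Taking the two solutions equal gives \eqref{eq:source}.
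\end{proof}

\begin{lemma}\label{lem:reference}
For some $M$, the solution $w$ satisfies \eqref{eq:B1} and \eqref{eq:B2} with $r=\tau$ on $[t_0,T)$. Moreover,
\begin{equation}\label{eq:reference}
\|z_t\|_{C^2}+\|u\|\leq C\tau^{2\nu-1/2}.
\end{equation}
In particular, $z,\psi,\psi_t$ converge in $C^2$ as $t\uparrow T$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:factor} and \eqref{eq:Nbound} give $I'=h\leq CI^2+C\tau^{2\nu-3/2}$. Since $I\in L^1$, Gronwall's inequality yields $I\leq C\tau^{2\nu-1/2}$, and then $h\leq C\tau^{2\nu-3/2}$. Thus $u,g'(u),z_t,J_t$ are $O(\tau^{2\nu-1/2})$, and $F_\alpha=O(\tau^{2\nu-3/2})$ by \eqref{eq:Fa}.

Applying \eqref{eq:ode} to $z_\alpha$, we see that $z_\alpha$ is bounded and $z_{t\alpha}=O(\tau^{2\nu-1/2})$. By \eqref{eq:factor}, $\psi_\alpha$ is bounded. Hence $J_\alpha=O(\tau^{2\nu-1/2})$ and $J_{t\alpha}=O(\tau^{2\nu-3/2})$, and \eqref{eq:Faa} gives $F_{\alpha\alpha}=O(\tau^{4\nu-2})$. As $\tau^{4\nu-1}$ is integrable, \eqref{eq:ode} bounds $z_{\alpha\alpha}$, and then \eqref{eq:factor} bounds $\psi_{\alpha\alpha}$. This proves \eqref{eq:B1} and \eqref{eq:B2}. Integrating \eqref{eq:source} gives \eqref{eq:reference}.
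\end{proof}

\subsection{Perturbation near the blow-up time}

Let $t_1\in(t_0,T)$, $\tau_1:=T-t_1$, and $f\in H^\infty$. Let $\wt w$ be the solution with $\wt w(t_1)=w(t_1)+f$, and let $\wt T$ be its blow-up time. We require $\wt X,\wt z,\wt z_t$ to agree with $X,z,z_t$ at time $t_1$. By \eqref{eq:factor},
\begin{equation}\label{eq:dp}
\wt\psi(t_1)=\psi(t_1),\qquad\delta p=-\ell^{-1}z^2\psi\,f'(X)\big|_{t=t_1}.
\end{equation}

\begin{lemma}\label{lem:persist}
Let $\eta>0$. Suppose that $\tau_1$ is sufficiently small, and that $\|f\|_{C^3}$ is sufficiently small depending on $t_1$. Then $\wt T<t_1+2\tau_1$. On $[t_1,\wt T)$ the solution $\wt w$ satisfies \eqref{eq:B1} and \eqref{eq:B2} with $r=\wt T-t$, and
\begin{equation}\label{eq:close}
\|\wt z(t)-z(T)\|_{C^2}+\|\wt\psi(t)-\psi(T)\|_{C^2}+\|\wt\psi_t(t)-\psi_t(T)\|_{C^2}\leq\eta .
\end{equation}
The limit $\wt\psi(\wt T)$ exists in $C^2$ and has a zero, and $\wt\psi(t)\sim\wt\psi(\wt T)+r$. The constant $M$ and the implied constants do not depend on $\eta,t_1,f$.
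\end{lemma}

\begin{proof}
Take $f$ so small that $\|\delta p\|_{C^2}+\|f\|\leq\tau_1$. Let $[t_1,t_2)$ be the largest interval with $t_2\leq\min\{\wt T,t_1+2\tau_1\}$ on which
\begin{equation}\label{eq:bootz}
\|\wt z(t)-z(t_1)\|_{C^2}\leq\tau_1^{1/4}.
\end{equation}
By Lemma~\ref{lem:reference} and $\wt\psi_t=-\wt p\,\wt z^{-2}$, the left side of \eqref{eq:close} tends to zero with $\tau_1$, uniformly on this interval. At the label $0\in\cZ$ we get
\[
0<\wt\psi(0,t)=|\psi_t(0,T)|\,(T-t)+o(\tau_1),
\]
so $t_2<t_1+2\tau_1$. By Lemma~\ref{lem:factor}(ii), we have $\wt\psi_t\leq-1/16$ at labels with $\psi(\alpha,T)\leq1/2$, and $\wt\psi\geq1/4$ at all other labels. Since $\wt\psi>0$ on $[t_1,t_2)$, condition \eqref{eq:B1} holds with $r=t_2-t$ and a uniform $M$.

Condition \eqref{eq:B2} holds strictly at $t_1$, by \eqref{eq:reference} and $r\leq2\tau_1$. As long as it holds, \eqref{eq:source} and \eqref{eq:reference} give
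\[
\|\wt z_t\|_{C^2}+\|\wt u\|\leq Cr^{2\nu-1/2}.
\]
For small $\tau_1$ this improves \eqref{eq:B2}, so it holds on all of $[t_1,t_2)$. Integrating once more improves \eqref{eq:bootz} to $C\tau_1^{1/2}$. Hence $t_2=\wt T$. The bounds on $\wt\psi_t$ and $\wt\psi$ give the $C^2$ limit and the relation $\wt\psi(t)\sim\wt\psi(\wt T)+r$.

If $\wt\psi(\wt T)$ had no zero, then $\|\wt w\|+\|\wt w_x\|\leq Cr^{\nu-1/2}$, and so $\|\wt F\|\leq Cr^{2\nu-1}$. Then $\wt z_t$ and $\wt w_x$ would be bounded, against the blow-up criterion.
\end{proof}

\subsection{Removing the degeneracy}

\begin{proposition}\label{prop:density}
Let $\tau_1$ be sufficiently small. For each sufficiently small $\eps>0$ there is $f\in C_c^\infty(\R)$, with $f\to0$ in $H^\infty$ as $\eps\to0$, such that $\wt T=T$ and $\wt\psi\geq\psi/2$ on $[t_1,T)$, and
\begin{equation}\label{eq:nondeg}
\wt\psi(0,T)=0,\qquad\wt\psi(\alpha,T)\geq\tfrac12\eps\tau_1\alpha^2\quad\text{for }|\alpha|\leq R .
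\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa:=1/(32(1+R))$. We choose $\eta<\kappa/2$, then $\tau_1$, and then $\eps$ sufficiently small. The constants $C$ below do not depend on these choices.

\smallskip
\noindent$\bullet$ \textit{A two-parameter family.}
Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-R,R]$. Let $G:=(J/\psi)|_{t=t_1}$. Then $G\leq C\tau_1^{2\nu-1/2}$, and $G$ is bounded below for $\alpha\geq R$. Choose $\omega\in C_c^\infty((R,\infty))$ with $\omega\geq0$, $\|\omega\|_{C^2}\leq1$, and $\int\omega G\geq1/\tau_1$. For $\lambda=(\lambda_0,\lambda_1)$ with $|\lambda|\leq\eps$, put
\[
q:=(\eps\alpha^2+\lambda_1\alpha+\lambda_0)\chi-\vartheta\omega,\qquad f(X(\alpha,t_1)):=\ell\int_{-\infty}^\alpha qG .
\]
The number $\vartheta$ is fixed by $\int qG=0$. Then $f\in C_c^\infty$ depends linearly on $(\eps,\lambda)$, and by \eqref{eq:dp}
\[
\|q\|_{C^2}\leq C\eps,\qquad\|\delta u(t_1)\|\leq C\eps\tau_1^{2\nu-1/2},\qquad\delta p=-z(t_1)^2q .
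\]
Lemma~\ref{lem:persist} applies to $\wt w$, and also to $w$. Define
\[
Y(t):=\bigl(\delta\psi(0,t),\,\delta\psi_\alpha(0,t)\bigr).
\]
Let $[t_1,t_2)$ be the largest interval with $t_2\leq\min\{T,\wt T\}$ on which $|Y|<\kappa\tau$ and $\wt\psi\geq\psi/2$.

\smallskip
\noindent$\bullet$ \textit{Estimate of the difference.}
On this interval $\wt\psi\geq\tau/16$. Evaluating at a zero of $\wt\psi(\wt T)$ gives
\begin{equation}\label{eq:clocks}
\wt T-t\geq\tau/C .
\end{equation}
So both solutions satisfy \eqref{eq:B1} and \eqref{eq:B2} with $r=\tau$ and a uniform $M$. Let $\Gamma(t):=\sup_{[t_1,t]}\tau\Delta$. By \eqref{eq:diff}, $\|\delta z_{tt}\|_{C^2}+\|\delta u_t\|\leq C\tau^{2\nu-5/2}\Gamma$. Integration from $t_1$ gives
\[
\|\delta z_t\|_{C^2}\leq C\tau^{2\nu-3/2}\Gamma,\qquad\|\delta z\|_{C^2}\leq C\tau^{-1/2}\Gamma,\qquad\|\delta u\|\leq C\eps\tau_1^{2\nu-1/2}+C\tau^{2\nu-3/2}\Gamma .
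\]
Next, $\delta\psi_t=q\,z(t_1)^2\,\wt z^{-2}-p\,\delta(z^{-2})$. Using \eqref{eq:close} and $\int_{t_1}^t\tau^{-1/2}\leq2(t-t_1)\tau_1^{-1/2}$, we obtain
\[
\|\delta\psi(t)-(t-t_1)q\|_{C^2}\leq C(t-t_1)\bigl(\eta\eps+\tau_1^{-1/2}\Gamma\bigr).
\]
Inserting these four bounds into the definition of $\Delta$ gives $\Gamma\leq C\eps\tau_1+C\tau_1^\nu\Gamma$. Hence $\Gamma\leq C\eps\tau_1$. For small $\eta$ and $\tau_1$, we conclude that
\begin{equation}\label{eq:key}
\|\delta\psi(t)-(t-t_1)q\|_{C^2}\leq\tfrac12\eps(t-t_1).
\end{equation}
Since $q''=2\eps$ on $[-R,R]$, Taylor's formula gives
\begin{equation}\label{eq:convex}
\delta\psi(\alpha,t)\geq-(1+R)\kappa\tau+\tfrac12\eps(t-t_1)\alpha^2\qquad\text{for }|\alpha|\leq R .
\end{equation}
Here $(1+R)\kappa\tau=\tau/32\leq\psi/4$. For $|\alpha|\geq R$ we have $|\delta\psi|\leq C\eps\leq\psi/4$. Thus $\wt\psi\geq\frac34\psi$ on $[t_1,t_2)$. Together with \eqref{eq:clocks}, this shows that if $t_2<T$, then $t_2<\wt T$ and $|Y(t_2)|=\kappa(T-t_2)$.

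\smallskip
\noindent$\bullet$ \textit{Choice of the parameters.}
Suppose that $t_2<T$ for every $|\lambda|\leq\eps$. By \eqref{eq:close}, $|Y'|\leq2\eta<\kappa$ on $[t_1,\min\{T,\wt T\})$. So $|Y|-\kappa\tau$ is strictly increasing there, and $t_2$ is its only zero. By continuous dependence on the data, $t_2$ is a continuous function of $\lambda$. Thus $\lambda\mapsto Y(t_2)$ is a continuous vector field without zeros on the closed disc. For $|\lambda|=\eps$, \eqref{eq:key} gives
\[
Y(t_2)\cdot\lambda\geq\tfrac12\eps^2(t_2-t_1)>0 .
\]
This contradicts Brouwer's theorem.

Hence $t_2=T$ for some $\lambda$. For this $\lambda$ we have $Y(t)\to0$, so $\wt\psi(0,t)\to0$ and $\wt T=T$. Letting $t\uparrow T$ in \eqref{eq:convex} and using $\psi\geq0$ gives \eqref{eq:nondeg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}\label{sec:conclusion}

Suppose first that $w$ breaks, with $|w|\leq A$. Replace $g$ by a compactly supported function that agrees with it on $[-A-1,A+1]$. By Proposition~\ref{prop:L1}, \eqref{eq:standing} then holds. Any solution of the modified equation with $|\wt w|<A+1$ solves the original one.

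We will use the elementary bound
\begin{equation}\label{eq:quadratic}
\int_{-R}^R\wt\psi^{\,\ell-2}\,d\alpha\leq C\int_\R(r+\alpha^2)^{2\nu-3/2}\,d\alpha\leq Cr^{2\nu-1},
\end{equation}
valid when $\wt\psi$ is bounded and $\wt\psi\geq(r+(\alpha-\alpha_0)^2)/C$ on $[-R,R]$ for some $\alpha_0$.

\smallskip
\noindent$\bullet$ \textit{Proof of \textup{(i)}.}
The set $\cG$ is non-empty by Appendix~\ref{app:data}, or by \cite[Theorem~1.1]{KKS}. Let $w_0\in\cG$. Then $\cZ=\{0\}$ and $\psi_{\alpha\alpha}(0,T)>0$. Apply Lemma~\ref{lem:persist} with a small fixed $\eta$. By \eqref{eq:close}, $\wt\psi(\wt T)$ is uniformly convex near $0$ and bounded below elsewhere. It is nonnegative and has a zero, so this zero is unique and of order two. Hence \eqref{eq:quadratic} holds with a constant independent of $t_1$ and $f$. By \eqref{eq:amplitude},
\[
|\wt w|\leq A+\|f\|+C\tau_1^{2\nu}<A+1\qquad\text{on }[t_1,\wt T)
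\]
when $\tau_1$ and $f$ are small. Fix such a $t_1$. If $\wt w_0$ is close to $w_0$ in $H^5$, then $|\wt w|<A+1$ on $[0,t_1]$ and $f=\wt w(t_1)-w(t_1)$ is as small in $C^3$ as required. Thus $\wt w_0\in\cG$.

\smallskip
\noindent$\bullet$ \textit{Proof of \textup{(ii)}.}
Let $w$ break. Since $h\in L^1$, the function $z_t$ is bounded. By \eqref{eq:factor} and Lemma~\ref{lem:factor}(ii), $1/\psi\leq C(1+|v|)$. Therefore
\[
|c|\int_{-R}^R\psi^{\ell-2}\,d\alpha\leq C|c|(1+E)\leq Ch .
\]
Let $\wt w$ be given by Proposition~\ref{prop:density}. As $\psi/2\leq\wt\psi\leq C$, we have $\wt\psi^{\,\ell-2}\leq C(1+\psi^{\ell-2})$. So \eqref{eq:amplitude} gives
\[
|\wt w|\leq A+\|f\|+C\tau_1^{2\nu}+C\int_{t_1}^Th<A+1\qquad\text{on }[t_1,T)
\]
for small $\tau_1$ and $\eps$. By \eqref{eq:nondeg} and $\wt\psi\geq\psi/2$, the function $\wt\psi(T)$ has exactly one zero, and it has order two. Now keep $t_1$ fixed and let $\eps\to0$. By continuous dependence backward in time, $\wt w$ extends to $[0,t_1]$ and converges there to $w$ in every $H^s$. Hence $\wt w(0)\in\cG$ for small $\eps$, its blow-up time is $T$, and $\wt w(0)\to w_0$ in $H^\infty$.

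\smallskip
\noindent$\bullet$ \textit{Proof of \textup{(iii)}.}
Cases (a) and (b) follow from (ii) and Proposition~\ref{prop:cases}. In cases (c) and (d), that proposition shows that \eqref{eq:standing} holds with the original $g$. Let $\wt w$ be given by Proposition~\ref{prop:density}. By \eqref{eq:nondeg} and Lemma~\ref{lem:persist}, estimate \eqref{eq:quadratic} holds with a constant depending on $\eps$ and $t_1$. So $\wt w$ is bounded by \eqref{eq:amplitude}, even if $w$ is not. We conclude as in (ii).\qed

\appendix

\section{Initial data for each type of breaking point}\label{app:data}

Let $1<b<5$. Fix $\chi\in C_c^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Given a smooth $\phi_0>0$ that is constant for $|\alpha|\geq2$, put
\[
\phi_1:=-\chi+\vartheta\chi(\cdot-5),\qquad X(\alpha,0):=\int_0^\alpha\phi_0^\ell,\qquad w(X(\alpha,0),0):=\ell\int_{-\infty}^\alpha\phi_0^{\ell-1}\phi_1,
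\]
where $\vartheta$ is fixed by $\int\phi_0^{\ell-1}\phi_1=0$. Then $w(\cdot,0)\in C_c^\infty(\R)$, and in these labels $(\phi,\phi_t)=(\phi_0,\phi_1)$ at $t=0$. In both constructions below, $\int_{-2}^2\phi_0^{\ell-1}$ is bounded uniformly in the parameters. Hence so are $\vartheta$ and $\|w(\cdot,0)\|$.

\subsection{Cusps of finite order}

Let $n=2k$ with $\sigma_n>0$, and put $\sigma:=\min\{\sigma_n,1/2\}$. Let $T>0$ be small and $\tau=T-t$. We will arrange that $T$ is the blow-up time. For $\lambda\in\R^n$ with $|\lambda|\leq T/8$, take
\[
\phi_0:=1-\chi+\chi\Bigl(\alpha^n+T+\sum_{j<n}\lambda_j\frac{\alpha^j}{j!}\Bigr),\qquad Y(t):=\bigl(\partial^j(\phi-\tau)(0,t)\bigr)_{0\leq j<n}.
\]
Then $\phi_0>0$ and $Y(0)=\lambda$. Follow the solution for $t<T$ as long as
\begin{equation}\label{eq:bootdata}
|Y|\leq\tau/8,\qquad\|\phi_t-\phi_1\|_{C^n}+\|u-u(\cdot,0)\|\leq1/16 .
\end{equation}
For $|\alpha|\leq1$ we then have $|\partial^n\phi-n!|\leq T/16$. Taylor's formula gives, for these labels,
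\[
\phi\sim\tau+\alpha^n,\qquad|\partial^j\phi|\leq C(\tau+|\alpha|^{n-j})\leq C\phi^{1-j/n}\quad(j\leq n).
\]
For $|\alpha|\geq1$ we have $\phi\sim1$, with bounded derivatives up to order $n$. Consequently $\|w_x\|\leq C/\tau$ and
\[
h\leq C+C\int_{-1}^1(\tau+\alpha^n)^{\sigma-1-1/n}\,d\alpha\leq C\tau^{\sigma-1}.
\]
By Lemma~\ref{lem:deriv}, $\|\phi_{tt}\|_{C^n}+\|u_t\|\leq Ch$. So the second bound in \eqref{eq:bootdata} improves to $CT^\sigma$. For small $T$, the solution therefore exists and satisfies \eqref{eq:bootdata} until either $t=T$ or $|Y|=\tau/8$.

Since $|Y'|\leq1/16$, the function $|Y|-\tau/8$ is strictly increasing up to and slightly beyond such an exit time. Suppose that every $\lambda$ exits before $T$. Then the exit time is continuous in $\lambda$, and it equals zero when $|\lambda|=T/8$. The value of $TY/(8|Y|)$ at the exit time then retracts the closed ball onto its boundary, which is impossible.

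So for some $\lambda$, \eqref{eq:bootdata} holds on $[0,T)$. This solution is bounded, and $\phi(\cdot,T)$ has a single zero, of order $2k$. By Section~\ref{sec:class}, it forms exactly one cusp, of order $k$.

\subsection{Flat points}

Let $b\leq3$, so that $\ell\geq1$. Put $\Phi_0:=1-\chi+\chi e^{-1/\alpha^2}$. Then $|\partial^j\Phi_0|\leq C_n\Phi_0^{1-j/n}$ for all $0\leq j\leq n$. Take $\phi_0=\Phi_0+\eps$ with $0<\eps\leq1$, and let $w^\eps$ be the corresponding solution. We solve backward in time and write $\tau=-t$. The constants below do not depend on $\eps$.

As long as $\|\phi_t-\phi_1\|+\|u-u(\cdot,0)\|\leq1/2$ and $\tau$ is small, we have
\begin{equation}\label{eq:flat}
\phi\sim\Phi_0+\eps+\tau,\qquad\|w^\eps\|+(\eps+\tau)\|w^\eps_x\|\leq C,\qquad h\leq C+C|c|\tau^{\ell-2}.
\end{equation}
The last bound is integrable, because either $\ell>1$ or $c=0$. Since $|\phi_{tt}|+|u_t|\leq Ch$, the solution exists and satisfies \eqref{eq:flat} on an interval $[-T,0]$ independent of $\eps$.

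Fix $n$ and argue by induction on $j=1,\dots,n$. Lemma~\ref{lem:deriv} gives $\ell\,\partial^j\phi_{tt}=F\partial^j\phi+O(h)$. By Gronwall's inequality $|\partial^j\phi_t|\leq C_n$, and hence
\[
|\partial^j\phi|\leq|\partial^j\Phi_0|+C_n\tau\leq C_n\phi^{1-j/n}.
\]
At $t=-T$ the function $\phi$ is bounded below. So every derivative of $w^\eps(\cdot,-T)$ is bounded uniformly in $\eps$.

We also need uniform decay. For $B\geq1$, let $\zeta:=\min\{1+\alpha^2,B\}$ and $\Theta:=\|\zeta u\|+\|\zeta\phi_t\|$. In \eqref{eq:PQ}, the labels $|\beta|\leq1$ contribute at most $Che^{-|\alpha|/C}$. For $|\beta|\geq1$, the source is at most $C(|u|+|\phi_t|)$. Hence $\zeta(|F|+|Q|)\leq C(h+\Theta)$, uniformly in $B$. Gronwall's inequality bounds $\Theta$, and letting $B\to\infty$ gives $|w^\eps(x,-T)|\leq C(1+x^2)^{-1}$. By interpolation on unit intervals, each derivative of $w^\eps(\cdot,-T)$ is $O((1+x^2)^{-1/2})$.

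Along a sequence $\eps\to0$, the functions $w^\eps(\cdot,-T)$ therefore converge in $H^\infty$, and the maps $X(\cdot,-T)$ converge locally smoothly. Consider the solution starting from the limit at time $-T$. By continuous dependence, \eqref{eq:flat}, and the blow-up criterion, it exists on $[-T,0)$, is bounded, and satisfies $\phi\sim\Phi_0+\tau$. It thus breaks at $t=0$ at a single point, where $\phi$ vanishes to infinite order. By Section~\ref{sec:class}, this point is flat. A translation in time completes the proof of Theorem~\ref{thm:class}.

\end{document}
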